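\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\Z}{\mathbb{Z}}

\title{Optimal Data-compression for Parameterized\\ Counting Problems on Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Kim, Serna, and Thilikos proved that every MSOL-expressible, treewidth modulable counting problem on $H$-topological-minor-free graphs has a compactor of size $O(k^2)$ with condensing time $O(k^2n^2)$, under unit-cost arithmetic. They asked whether the size can be made linear. In the same model we obtain size $O(k)$ and condensing time $O(n)$, for a wider family of problems. Since that model ignores the length of numbers, we also determine the optimal size in bits. It is $\Theta(k^3\log n)$, unless $\NP=\coNP$. If a polynomial-time lifting step is allowed, the dependence on $n$ can be removed and $O(k^3\log k)$ bits suffice. The exponent is again optimal: unless $\coNP\subseteq\NP/\poly$, even counting the feedback vertex sets of size $k$ of a planar graph admits no compression to $O(k^{3-\varepsilon})$ bits.
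\end{abstract}

\section{Introduction}

Many decision problems on sparse graphs have linear kernels. Their counting versions can be condensed to polynomial size, but it has not been known how small this polynomial can be. In this paper we answer this question for the problems covered by the meta-theorem of Kim, Serna, and Thilikos~\cite{KST}, and we reduce the condensing time to linear.

\subsection{General context}

\paragraph{Meta-kernelization.}
Bodlaender et al.~\cite{Meta} introduced protrusion decompositions in order to derive kernels for whole families of problems on graphs of bounded genus. Kim et al.~\cite{KLP} extended the method to graphs excluding a topological minor. For example, \textsc{Feedback Vertex Set} has a linear kernel on each such class.

\paragraph{Preprocessing of counting problems.}
Compactors were formalized in~\cite{KST}, together with the meta-theorem quoted in the abstract. Later, Lokshtanov, Misra, Saurabh, and Zehavi~\cite{LMSZ} introduced compressions with a lifting step, and gave polynomial ones for \#\textsc{Planar $\mathcal F$-Deletion}. Jansen and van der Steenhoven~\cite{JS} gave polynomial kernels for counting minimum feedback vertex sets, and for counting minimum dominating sets of planar graphs. They use the fact that an instance with $n\ge 2^k$ can be solved outright. Applied to the compactor of~\cite{KST}, this observation gives a compression to $O(k^4)$ bits. The lower bounds of~\cite{LMSZ} exclude polynomial compressions for certain other problems. They do not address the degree of the polynomial when one exists.

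\paragraph{Finding protrusion decompositions.}
Protrusion replacement can be done in linear time~\cite{FLMRS}, but the compactor needs the decomposition itself. On $H$-topological-minor-free graphs, an approximately optimal one is found in time $O(n^2)$ in~\cite{KST}, and in time $O(n\log n)$ by Bertram, Haun, Jensen, and Korhonen~\cite{BHJK}. The latter algorithm lowers the condensing time of~\cite{KST} to $O(n\log n+k^2n)$.

\subsection{Our results}

\paragraph{Counting problems.}
Let $\mathcal G$ be a graph class and let $\phi$ be a formula of Counting Monadic Second Order Logic (CMSOL) with one free vertex set variable. The problem $\Pi_{\phi,\mathcal G}$ asks, for an $n$-vertex graph $G\in\mathcal G$ and a parameter $k$, for the number
\[
F(G,k)=|\{A\subseteq V(G) : |A|=k,\ (G,A)\models\phi\}|.
\]
An instance is \emph{null} if this number is zero. Logarithms are binary, and in asymptotic bounds we read $k$ and $n$ as being at least $2$.

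\paragraph{Compactors and compressions.}
A \emph{compactor}~\cite{KST} consists of a polynomial-time \emph{condenser} $\mathsf P$ and a computable \emph{extractor} $\mathsf M$ with $F=\mathsf M\circ\mathsf P$. Their running times are the \emph{condensing time} and the \emph{decoding time}. A \emph{compression}, following~\cite{LMSZ}, also has a polynomial-time \emph{lifting} algorithm $\mathsf L$, and satisfies $F(I)=\mathsf L(I,\mathsf M(\mathsf P(I)))$ for every instance $I$. We require $\mathsf M(\mathsf P(I))$ to have $|I|^{O(1)}$ bits. Every compactor is a compression with a trivial lifting algorithm.

In both cases the \emph{size} is the length of $\mathsf P(I)$. In the Uniform Cost Measure (UCM) model of~\cite{KST}, each integer takes one unit of space and each arithmetic operation, including division with remainder, takes one step. When we measure size in bits, we let it depend on $n$, and polynomial time refers to Turing machines.

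\paragraph{Modulable and decomposable problems.}
The problem $\Pi_{\phi,\mathcal G}$ is \emph{treewidth modulable} if, for some constant $t$, every non-null instance has a set $X$ with $|X|\le tk$ and $\tw(G-X)\le t$. We write $\mathcal F_H$ for the class of $H$-topological-minor-free graphs.

A \emph{$(p,c)$-protrusion decomposition} of $G$ is a partition $K,X_1,\dots,X_s$ of $V(G)$ such that $|K|\le p$, $s\le p$, and, for every $i$,
\[
N(X_i)\subseteq K,\qquad |N(X_i)|\le c,\qquad \tw(G[N[X_i]])\le c .
\]
The set $K$, which may be empty, is the \emph{center}. We call $\Pi_{\phi,\mathcal G}$ \emph{decomposable} if, for some constant $c$, every non-null instance has a $(c(k+1),c)$-protrusion decomposition whose center induces at most $c(k+1)$ edges. Treewidth modulable problems on $\mathcal F_H$, or on any subclass of it, are decomposable (Proposition~\ref{p:mod}). So our upper bounds cover all the problems of~\cite{KST}.

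\begin{theorem}\label{t:main}
Every decomposable problem $\Pi_{\phi,\mathcal G}$ has a compactor of size $O(k)$, condensing time $O(n)$, and decoding time $2^{O(k)}$ in the UCM model. The output of its condenser has $O(k^3\log n)$ bits.
\end{theorem}

\begin{corollary}
Every decomposable problem can be solved in $O(n)+2^{O(k)}$ steps in the UCM model.
\end{corollary}

Theorem~\ref{t:main} answers the question of~\cite{KST} as it was posed. However, it reaches size $O(k)$ by using long integers, so the substantial question is how many bits are needed. Our next result shows that the bound on bits is optimal up to a constant factor.

\begin{theorem}\label{t:exact}
There is an MSOL-formula $\phi$ such that $\Pi_{\phi,\mathcal F_{K_6}}$ is treewidth modulable and has no compactor of $o(k^3\log n)$ bits, unless $\NP=\coNP$.

More precisely, for every $\varepsilon\in(0,1]$ there is $\gamma>0$ with the following property. Let $\nu(k)\ge k^{3+\varepsilon}$ be an integer function computable in time $\nu(k)^{O(1)}$. Suppose that a compactor uses at most $\gamma k^3\log n$ bits on all instances with $k$ large and $n=\nu(k)$. Then the unsatisfiable Boolean formulas of length $s$ can be recognized in nondeterministic time $\nu(s\lceil\log s\rceil^2)^{O(1)}$.
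\end{theorem}

Some restriction on $n$ is necessary. For $n=o(k^3)$ the input itself has $o(k^3\log n)$ bits, and for $n\ge2^k$ the condenser can compute the answer. A remark in~\cite{KST} gives $O(k^2\log n)$ as the bit size of the compactor constructed there. That compactor stores $O(k^2)$ numbers of $O(k\log n)$ bits each, and by Theorem~\ref{t:exact} the missing factor $k$ cannot be saved unless $\NP=\coNP$.

With lifting, one can go below this bound.

\begin{theorem}\label{t:lift}
Let $\Pi_{\phi,\mathcal G}$ be decomposable.
\begin{enumerate}
\item[(a)] It has a compression of $O(k^3\log k)$ bits.
\item[(b)] It can be solved in polynomial time with $O(k^4)$ non-adaptive queries to a computable function, where each query consists of $O(k)$ numbers of $O(\log k)$ bits.
\end{enumerate}
\end{theorem}

The exponent in (a) is optimal, already for a standard problem whose decision version has a linear kernel.

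\begin{theorem}\label{t:fvs}
Let $\varepsilon>0$. Unless $\coNP\subseteq\NP/\poly$, the problem of counting the feedback vertex sets of size $k$ of a planar graph has no compression, and hence no compactor, of $k^{3-\varepsilon}(\log n)^{O(1)}$ bits.
\end{theorem}

\subsection{Outline of the proofs}

In Section~\ref{s:dec} we find a protrusion decomposition by repeatedly deleting small vertex sets and turning their neighborhoods into cliques. We delete only well-linked sets, so small separations survive, and each round removes a constant fraction of the vertices. Well-linkedness is used for the same purpose in~\cite{BHJK}; see also~\cite{ALLS}. The organization in rounds follows~\cite{Bod,FLMRS,DGGSW}.

In Section~\ref{s:comp} we use the counting scheme of~\cite{KST}, written with generating polynomials. Evaluating them at one large integer (Kronecker substitution) gives Theorem~\ref{t:main}. For Theorem~\ref{t:lift} we observe that a solution has many vertices in only a few protrusions. The long coefficients can therefore stay with the lifting algorithm.

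Section~\ref{s:low} contains the lower bounds. For Theorem~\ref{t:exact}, the protrusions store a table, and the answer is the entry at a position that is hard to compute. Two tables with the same condensed form certify that some position is wrong. We turn such certificates into a proof of unsatisfiability by the method of Sivakumar~\cite{Siv}, which builds on~\cite{ALRS}. Collisions have recently also been used in kernel lower bounds for decision problems~\cite{NPcoNP}. For Theorem~\ref{t:fvs}, we realize prescribed polynomials by planar gadgets and place $d^3$ hard instances at $d$ grids, $d$ evaluation points, and $d$ moduli. This is a weak composition in the spirit of~\cite{DvM}.

\section{Preliminaries}

We write $[a]=\{1,\dots,a\}$, and $[x^j]P$ for the coefficient of $x^j$ in a polynomial or power series $P$.

\subsection{Graphs}

Graphs are finite and simple. For a vertex set $S$, the set of its neighbors outside $S$ is $N(S)$, and $N[S]=S\cup N(S)$. A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. An $n$-vertex graph of treewidth at most $c$ has at most $cn$ edges and at most $2^cn+1$ cliques. For fixed $c$, a tree decomposition of width at most $c$ of such a graph can be found in linear time~\cite{Bod}.

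\begin{proposition}[\cite{KLP}; see {\cite[Lemma 2]{KST}}]\label{p:mod}
For all $H$ and $t$ there is $c$ such that every $G\in\mathcal F_H$ has at most $c|V(G)|$ edges and, whenever $\tw(G-X)\le t$, has a $(c(|X|+1),c)$-protrusion decomposition.
\end{proposition}

We also need the following standard fact.

\begin{lemma}\label{l:nbh}
If $\tw(G)\le c$ and $W\subseteq V(G)$, then the components of $G-W$ have at most $(c+2^c)|W|+1$ distinct neighborhoods.
\end{lemma}

\begin{proof}
Start with $G[W]$ and process the components in turn. If the neighborhood of a component is not yet a clique, add one of its missing edges. The final graph is a minor of $G$, so it has treewidth at most $c$. Each component either contributed an edge of this graph or has one of its cliques as neighborhood.
\end{proof}

\subsection{CMSOL and types of boundaried structures}

MSOL quantifies over vertices, edges, and sets of either. CMSOL can also test the size of a set modulo a constant. A \emph{b-structure} is a triple $(G,B,A)$ with $A,B\subseteq V(G)$, where the \emph{boundary} $B$ is ordered. Two b-structures are \emph{compatible} if the order-preserving bijection between their boundaries preserves adjacency, non-adjacency, and membership in $A$. They can then be glued by identifying their boundaries. Two compatible b-structures have the same \emph{type} if gluing either of them to any compatible b-structure gives the same truth value of $\phi$.

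\begin{proposition}[\cite{Cou}; see {\cite[Lemma 3.2]{Meta}}]\label{p:types}
For every CMSOL-formula $\phi$ and every $t$, the b-structures with at most $t$ boundary vertices have finitely many types.
\end{proposition}

Consider three operations: adding a boundary vertex with prescribed neighbors in the boundary and prescribed membership in $A$, dropping a vertex from the boundary, and gluing while keeping the boundary. The type of the result depends only on the types of the operands, since each operation can be made part of the b-structure to which one glues.

\section{Approximating protrusion decompositions in linear time}\label{s:dec}

Let $J$ be a graph and $S\subseteq V(J)$. Let $J_S$ be the graph on $N[S]$ formed by the edges with an endpoint in $S$. We call $S$ \emph{removable} if it is nonempty, all components of $J[S]$ have the same neighborhood in $J$, and every separation $(A,B)$ of $J_S$ satisfies
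\begin{equation}\label{e:rem}
|A\cap B\cap S|\ \ge\ \min\{|N(S)\setminus A|,\ |N(S)\setminus B|\}.
\end{equation}
To \emph{eliminate} $S$ is to delete it and make $N(S)$ a clique.

\begin{lemma}\label{l:sep}
Let $J$ be obtained from $G$ by successively eliminating removable sets, and let $W=V(J)$. For every separation $(A,B)$ of $G$ there is a separation $(A',B')$ of $J$, of no larger order, with $A\cap W\subseteq A'$ and $B\cap W\subseteq B'$.
\end{lemma}

\begin{proof}
It suffices to treat the elimination of one set $S$. The pair $(A,B)$ restricts to a separation of $G_S$. By~\eqref{e:rem} and symmetry, assume $|N(S)\setminus A|\le|A\cap B\cap S|$. Put $A'=(A\setminus S)\cup N(S)$ and $B'=B\setminus S$. All new edges lie inside $A'$, so this is a separation. Its order is $|A\cap B|-|A\cap B\cap S|+|N(S)\setminus A|$.
\end{proof}

Define $g(0)=0$ and $g(r)=2^r(2g(r-1)+r)$.

\begin{lemma}\label{l:rem}
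If $|N(S)|\le r$ and $|S|>g(r)$, then $S$ contains a removable set with at most $r$ neighbors.
\end{lemma}

\begin{proof}
We use induction on $r$. If $r=0$, then $S$ is removable. Otherwise, group the components of $J[S]$ by their neighborhoods. The union $S_0$ of some group has more than $2g(r-1)+r$ vertices. If $S_0$ is not removable, take a separation $(A,B)$ violating~\eqref{e:rem} and put $Z=A\cap B\cap S_0$. As $|Z|<r$, we may assume by symmetry that $|S_0\setminus B|>g(r-1)$. The neighbors of $S_0\setminus B$ lie in $Z\cup(N(S_0)\cap A)$. This set has fewer than $r$ elements, because $|Z|<|N(S_0)\setminus A|$. Now apply induction to $S_0\setminus B$.
\end{proof}

Fix $c\ge1$, and put $r=3c+2$ and $b=g(r)+2r+1$. In this section hidden constants depend only on $c$.

\begin{lemma}\label{l:many}
Let $G$ have a $(p,c)$-protrusion decomposition, and let $J$ and $W$ be as in Lemma~\ref{l:sep}. If $|W|\ge12bp$, then $J$ has at least $|W|/(12b)$ disjoint removable sets, each with at most $3b$ vertices and at most $r$ neighbors.
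\end{lemma}

\begin{proof}
For each $X_i$ take a rooted binary tree decomposition of $G[X_i]$ of width at most $c$. The weight of a node is the number of vertices of $W$ whose topmost bag is at that node. Repeatedly cut off a lowest remaining subtree of weight at least $b$. This produces $q_i$ \emph{pieces}, each of weight between $b$ and $3b$, and a remainder of weight less than $b$. Hence $q_i\ge(|W\cap X_i|-b)/(3b)$.

Contract the pieces and the remainder. At most half of the nodes of a tree have degree at least three, so at least $(q_i-1)/2$ pieces are left by at most two tree edges. Summing over $i$, the number of such pieces is at least
\[
\frac{|W|-p}{6b}-\frac{2p}{3}\ \ge\ \frac{|W|}{6b}-p\ \ge\ \frac{|W|}{12b}.
\]
For such a piece, let $Y$ be the set of vertices that occur only in its bags. These sets are disjoint. They satisfy $|N_G(Y)|\le c+2(c+1)=r$ and $b-r\le|Y\cap W|\le3b$.

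Apply Lemma~\ref{l:sep} to $(N_G[Y],V(G)\setminus Y)$, and put $S=A'\setminus B'$. Then $S\subseteq Y\cap W\subseteq A'$. Thus $|N_J(S)|\le r$ and $|S|\ge b-2r>g(r)$, and Lemma~\ref{l:rem} gives a removable subset of $S$ as required.
\end{proof}

\begin{theorem}\label{t:dec}
For every $c$ there are a constant $c'$ and an algorithm that runs in time $O(|V(G)|+|E(G)|)$ on a word RAM and outputs a partition of $V(G)$. Whenever $G$ has a $(p,c)$-protrusion decomposition, the output is a $(c'p,c')$-protrusion decomposition of $G$.
\end{theorem}

\begin{proof}
We start with $J=G$ and work in rounds. Write $W=V(J)$.

\emph{One round.} A \emph{cell} is a connected set of at most $3b$ vertices with at most $r$ neighbors. Partition the cells into classes according to their neighborhoods. The cells with neighborhood $N$ are distinct components of $J-N$. Split each class into \emph{groups} of between $r$ and $2r$ cells, except that a class with fewer than $r$ cells forms a single group. The union of a group is a \emph{candidate} if it is removable. We greedily choose a maximal family of pairwise disjoint, non-adjacent candidates and eliminate them. Eliminating one of them does not change $J_S$ for any other chosen set $S$, so each is removable when its turn comes.

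\emph{Progress.} A group with at least $r$ cells gives a candidate: if the right side of~\eqref{e:rem} is positive, then each of its cells meets $A\cap B$. Also, a removable set stays removable when we add components of $J-N$ that have its neighborhood $N$. Hence each set given by Lemma~\ref{l:many}, being a union of cells of one class, meets a candidate. A candidate has at most $6rb$ vertices, so there are $\Omega(|W|)$ candidates when $|W|\ge12bp$.

The vertices of a cell have degree less than $3b+r$. So each vertex lies in $O(1)$ cells, and each candidate meets or is adjacent to $O(1)$ others. Thus, for some $\delta=\delta(c)>0$, the round chooses at least $\delta|W|$ sets whenever $|W|\ge12bp$. We stop as soon as it chooses fewer, or $W$ is empty, and put $K=W$. Then $|K|=O(p)$.

\emph{Running time.} We allow repeated and deleted vertices in adjacency lists. Each elimination appends at most $r^2$ entries. At the start of a round we scan the list of each remaining vertex, discarding useless entries, until it ends or $3b+r$ distinct neighbors have been seen. This costs $O(|W|)$ plus $O(1)$ per discarded entry. All cells can then be listed and radix sorted in time $O(|W|)$, after renumbering $W$. Testing a group takes constant time. As $|W|$ decreases geometrically, the total time is linear.

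\emph{The decomposition.} Start with a root bag $K$ and undo the eliminations in reverse order. For an eliminated set $S$, attach the bag $N[S]$ to a bag containing the clique $N(S)$. We get a tree decomposition of $G$ whose non-root bags have size $O(1)$ and in which adjacent bags share at most $r$ vertices. Hence each component of $G-K$ has treewidth $O(1)$ and at most $r$ neighbors. We output $K$ and the unions $X_1,\dots,X_s$ of the components with equal neighborhoods.

To bound $s$, let $K^*,X_1^*,X_2^*,\dots$ be a $(p,c)$-protrusion decomposition. At most $p$ components of $G-K$ meet $K^*$. Any other component lies in some $X_i^*$, and is a component of $G[N[X_i^*]]-K$ with the same neighborhood. By Lemma~\ref{l:nbh},
\[
s\le p+\sum_iO(|K\cap X_i^*|+c+1)=O(p).\qedhere
\]
\end{proof}

\section{The compactor and the compression}\label{s:comp}

Fix a decomposable problem. In a non-null instance $k\le n$, and every vertex set $W$ induces $O(|W|+k)$ edges. In particular $G$ has $O(n)$ edges, and we may stop reading an input that has more. By Theorem~\ref{t:dec}, in time $O(n)$ we either recognize the instance as null or obtain an $(O(k),O(1))$-protrusion decomposition $K,X_1,\dots,X_s$ in which $G[K]$ has $O(k)$ edges. We assume the latter.

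Order each set $B_i=N(X_i)$ and put $G_i=G[N[X_i]]$. The \emph{skeleton} is $(G[K],B_1,\dots,B_s)$. It consists of $O(k)$ numbers of $O(\log k)$ bits. For each of the $O(1)$ relevant types $\tau$, define
\[
Z_{i,\tau}(x)=\sum_{A\,:\,(G_i,B_i,A)\text{ has type }\tau}x^{|A\cap X_i|}.
\]
The type determines $A\cap B_i$, so $[x^j]Z_{i,\tau}\le n^j$.

A \emph{configuration} is a tuple $(A_0,\tau_1,\dots,\tau_s)$, where $A_0\subseteq K$ and each $\tau_i$ is compatible with $(G[K],B_i,A_0)$. It is \emph{accepting} if $\phi$ holds after a fixed representative of $\tau_i$ is glued to $(G[K],A_0)$ along $B_i$, for every $i$. The glued graph has $O(k)$ vertices and edges. So the set $\mathcal A$ of accepting configurations can be computed from the skeleton, by brute force, in time $2^{O(k)}$.

Every $A\subseteq V(G)$ determines a configuration. Replacing the protrusions by representatives one at a time shows that $(G,A)\models\phi$ exactly when this configuration is accepting. Therefore
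\begin{equation}\label{e:Z}
Z(x):=\sum_jF(G,j)x^j=\sum_{(A_0,\tau_1,\dots,\tau_s)\in\mathcal A}x^{|A_0|}\prod_{i\in[s]}Z_{i,\tau_i}(x).
\end{equation}

\begin{lemma}\label{l:dp}
For any element $\xi$ of a commutative ring, all the values $Z_{i,\tau}(\xi)$ can be computed with $O(n)$ ring operations and $O(n)$ further steps.
\end{lemma}

\begin{proof}
Take a nice tree decomposition of each $G_i$, of constant width, with empty leaf bags and root bag $B_i$. Together they have $O(n)$ nodes. At a node with bag $B$, consider the graph induced by the bags of its subtree, with boundary $B$. For each type, store the sum of $\xi^{|A\setminus B|}$ over the sets $A$ giving that type.

At an introduce node, add each entry of the child to the entries for the two possible new types. At a forget node, add it to the entry for the new type, after multiplying by $\xi$ if the forgotten vertex is in $A$. At a join node, add the product of each two compatible entries to the entry for the glued type. By Proposition~\ref{p:types}, each node takes $O(1)$ operations.
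\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $\xi=n^k+1$ and apply Lemma~\ref{l:dp} modulo $\xi^{k+1}$. The condenser outputs $k$, $\xi$, the skeleton, and the $O(k)$ residues $Z_{i,\tau}(\xi)$. It takes $O(n)$ steps. All numbers have $O(k^2\log n)$ bits, so it also runs in polynomial time on a Turing machine.

The extractor computes $\mathcal A$ and evaluates~\eqref{e:Z} at $\xi$ modulo $\xi^{k+1}$. Since $F(G,j)<\xi$ for $j\le k$, the digits of the result in base $\xi$ are $F(G,0),\dots,F(G,k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lift}]
We may assume $2\le k\le n$. By Lemma~\ref{l:dp} we can compute all $Z_{i,\tau}$ modulo $x^{k+1}$ in polynomial time. We replace them by these truncations. This does not change the coefficient of $x^k$ on the right side of~\eqref{e:Z}.

(a) Let $h=\min\{k,\lfloor\log n/\log k\rfloor\}\ge1$. Write $Z_{i,\tau}=Z^-_{i,\tau}+Z^+_{i,\tau}$, where $Z^-_{i,\tau}$ consists of the terms of degree less than $k/h$. The coefficients of $Z^-_{i,\tau}$ are at most $k^{2k}$. Indeed, if $h=k$ there is only a constant term, and otherwise $n<k^{2h}$. The condenser outputs $k$, $h$, the skeleton, and all $Z^-_{i,\tau}$. This takes $O(k^3\log k)$ bits.

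For each $I\subseteq[s]$ with $|I|\le h$, and each assignment $\pi$ of types to $I$, the extractor returns
\[
C_{I,\pi}(x)=\sum_{\substack{(A_0,\tau_1,\dots,\tau_s)\in\mathcal A\\ \tau_i=\pi(i)\text{ for }i\in I}}x^{|A_0|}\prod_{i\notin I}Z^-_{i,\tau_i}(x)\pmod{x^{k+1}}.
\]
There are $k^{O(h)}=n^{O(1)}$ such polynomials, so the list can be encoded as one integer of $n^{O(1)}$ bits. A product of more than $h$ polynomials $Z^+_{i,\tau}$ is divisible by $x^{k+1}$. Expanding~\eqref{e:Z} thus gives
\[
F(G,k)=[x^k]\sum_{I,\pi}C_{I,\pi}(x)\prod_{i\in I}Z^+_{i,\pi(i)}(x).
\]
The lifting algorithm recomputes the $Z^+_{i,\tau}$ and evaluates this expression in polynomial time.

(b) If $n\ge2^k$, Theorem~\ref{t:main} solves the instance in polynomial time. Otherwise $F(G,k)<2^{k^2}$. After truncation, the right side of~\eqref{e:Z} is a polynomial $\bar Z$ of degree at most $d=|K|+sk=O(k^2)$. Take the first $k^2$ primes $q>d$; each has $O(\log k)$ bits. For every such $q$ and every $a\in\{0,\dots,d\}$, ask for $\bar Z(a)\bmod q$. This value is determined by $q$, $a$, the skeleton, and the residues $Z_{i,\tau}(a)\bmod q$. Interpolation and Chinese remaindering recover $[x^k]\bar Z$.
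\end{proof}

\section{Lower bounds}\label{s:low}

\subsection{The size of compactors}

A \emph{choice tree} is a rooted tree whose nodes are marked $+$ or $\times$. A \emph{selection} is a set of nodes that contains the root and the parent of each of its other nodes, all children of each of its $\times$-nodes, and exactly one child of each of its $+$-nodes. A \emph{leaf} will mean a childless $\times$-node. A childless $+$-node belongs to no selection.

\begin{lemma}\label{l:tree}
Let $m$ be a power of two, $B\ge2$, and $0\le N<B^m$. One can construct, in time polynomial in $mB$, a choice tree with $O(mB\log(2m))$ nodes that has exactly $N$ selections, each of size $w(m)=2m+2\log m$.
\end{lemma}

\begin{proof}
For $m=1$ take a $+$-node with $N$ leaves. To pass from $m$ to $2m$, write $N=N_1B^m+N_0$ with $0\le N_0,N_1<B^m$. Take a $+$-root with two $\times$-children. Under the first, put the tree for $N_1$ and $m$ further $+$-nodes with $B$ leaves each. Under the second, put the tree for $N_0$ and $m$ further $+$-nodes with one leaf each. There are $N$ selections, all of size $w(m)+2m+2=w(2m)$. The number of nodes satisfies $S(2m)\le2S(m)+O(mB)$.
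\end{proof}

\paragraph{The problem.}
A \emph{network} consists of some choice trees and a Boolean circuit with fan-in and fan-out at most two. We count inputs as gates and allow identity gates. Each input is marked as existential, universal, or a \emph{port}. Each tree has its own port, joined to its root.

A network is a directed graph with a constant number of node colors. We encode it as a plain graph as follows. Replace each arc by a path whose two inner vertices get two new colors. Then number the colors from $2$ and attach $a$ pendant vertices to every vertex of color $a$. We may also add isolated vertices. Nodes, colors, and arcs are first-order definable in the resulting graph $G$. Hence there is an MSOL-formula $\phi(A)$ that expresses the following on such graphs.
\begin{enumerate}
\item $G-A$ is a forest, $A$ consists of nodes of the network, and $A$ contains all gates.
\item The intersection of $A$ with each choice tree is empty or a selection.
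\item Give a port the value $1$ exactly when its root is in $A$. Then some values of the existential inputs make the circuit output $1$ for all values of the universal inputs.
\end{enumerate}
Since ``$G-A$ is a forest'' is a conjunct of $\phi$, the problem is treewidth modulable on every class. In an encoded network all cycles lie in the subdivided circuit, which has maximum degree at most four. So the graph belongs to $\mathcal F_{K_6}$, and deleting the gates leaves a forest.

\begin{proof}[Proof of Theorem~\ref{t:exact}]
We prove the second statement. The first follows by taking $\nu(k)=k^4$.

Let $\psi$ be a formula of large length $s$, with variables among $y_0,\dots,y_{s-1}$. Put $k=s\lceil\log s\rceil^2$, $n=\nu(k)$, and $B=\lfloor n^{\varepsilon/5}\rfloor$. Let $m$ be the largest power of two not exceeding $k/(C+6)$, where $C$ is an absolute constant fixed below, and put $r=2\log m$. For large $s$ we have $sr\le m$. Identify $\{0,1\}^r$ with $\{0,\dots,m-1\}^2$.

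Let $\mathbb F$ be the field of order $2^{10r}$, identified with $\{0,1\}^{10r}$ by a basis over $\mathbb F_2$. For $y\in\{0,1\}^s$ put $P_y(X)=\sum_iy_iX^i\in\mathbb F[X]$. If $\psi$ is satisfiable, let $a$ be its lexicographically first satisfying assignment.

\begin{claim}\label{c:excl}
Given $u\in\mathbb F$ and a set $I$ of $r$ coordinates, a nondeterministic algorithm running in time $n^{O(1)}$ outputs a string in $\{0,1\}^r$ on at least one computation path. If $\psi$ is satisfiable, no path outputs the restriction $P_a(u)|_I$.
\end{claim}

\noindent\emph{Proof of claim.}
Consider a table $(N_{i,j})_{0\le i,j<m}$ of integers with $0\le N_{i,j}<B^m$. We build choice trees $T_i$ and $U_j$. The tree $T_i$ has a $+$-root with one $\times$-child for each $j$. Under this child we put $j$ leaves and the tree of Lemma~\ref{l:tree} for $N_{i,j}$. So $T_i$ has exactly $N_{i,j}$ selections of size $w(m)+2+j$. The tree $U_j$ is a $\times$-root with $m-1-j$ leaves. Its only selection has size $m-j$.

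The circuit has existential inputs $y$ and universal inputs $y'$. It checks that $\psi(y)$ holds and that $\psi(y')$ implies $y\le y'$ lexicographically. It also checks that the ports with value $1$ are exactly those of $T_i$ and $U_j$, where $(i,j)=P_y(u)|_I$. The bits of $P_y(u)$ are $\mathbb F_2$-linear in $y$, and decoding $\log m$ bits into $m$ indicator bits takes $O(m)$ gates. So the circuit has $O(sr+m)$ gates, which is at most $Cm$ for a suitable $C$. As $w(m)+2+m\le6m$, we can add unused existential inputs until there are exactly $k-w(m)-2-m$ gates.

The encoded graph has $O(k^3B\log k)$ vertices. This is at most $n$ for large $k$, because $k^3\le n^{1-\varepsilon/4}$. Pad it with isolated vertices to obtain a graph $G_N$ with $n$ vertices. If $\psi$ is satisfiable and $(i,j)=P_a(u)|_I$, a solution consists of all gates, the selection of $U_j$, and a selection of $T_i$. Comparing sizes gives
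\[
F(G_N,k)=N_{i,j}.
\]

There are $B^{m^3}=2^{\Omega(\varepsilon k^3\log n)}$ tables. If $\gamma$ is small enough, two distinct tables $N,N'$ satisfy $\mathsf P(G_N,k)=\mathsf P(G_{N'},k)$, whether or not $\psi$ is satisfiable. Guess such tables, verify the equality, and output a position where they differ. Since $F(G_N,k)=F(G_{N'},k)$, this position is not $P_a(u)|_I$. \hfill$\diamond$

\medskip
Run the algorithm of Claim~\ref{c:excl} for all $m^{O(1)}$ pairs $(u,I)$. Let $L_u$ be the set of those $v\in\mathbb F$ such that, for every $I$, the string $v|_I$ differs from the output for $(u,I)$. If $\psi$ is satisfiable, then $P_a(u)\in L_u$. In any case $L_u$ shatters no set of $r$ coordinates, so the Sauer--Shelah lemma~\cite{Sau} gives
\[
|L_u|\le\sum_{i<r}\binom{10r}{i}\le(10\mathrm e)^r<2^{5r}.
\]
There are thus fewer than $2^{15r}$ points $(u,v)$ with $v\in L_u$. By linear algebra, find a nonzero $Q\in\mathbb F[X,Y]$, of degree less than $2^{8r}$ in each variable, that vanishes on all of them.

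If $\psi$ is satisfiable, then $Q(X,P_a(X))$ vanishes on $\mathbb F$ and has degree less than $s2^{8r}\le|\mathbb F|$. So it is zero, and $Y-P_a(X)$ divides $Q$. Bivariate polynomials can be factored deterministically in time polynomial in the degree and the field size~\cite{Len}. We factor $Q$ and accept if it has no factor $Y-P_y(X)$ with $y$ satisfying $\psi$. Some path accepts exactly when $\psi$ is unsatisfiable, and the running time is $n^{O(1)}$.
\end{proof}

\subsection{Counting feedback vertex sets in planar graphs}

Our composition adds and multiplies the answers to many instances, so it is not an OR-composition. We use the following variant of the covering argument of Fortnow and Santhanam~\cite{FS}. As in Drucker's work~\cite{Dru}, only the sensitivity to one coordinate matters.

\begin{lemma}\label{l:cover}
Let $f$ be a function on binary strings with values of polynomial length, and let $t=t(\sigma)\ge1$ be a polynomial. Suppose that a polynomial-time algorithm maps each tuple $\bar x$ of $t$ strings of length $\sigma$ to a message $\mu(\bar x)$ of fewer than $t$ bits. Suppose also that each message has a fixed reply of length $\sigma^{O(1)}$ such that, for all $\bar x$ and $i$, the value $f(x_i)$ can be computed in polynomial time from $\bar x$, $i$, the reply to $\mu(\bar x)$, and $(f(x_j))_{j\ne i}$. Then the set of pairs $(x,f(x))$ is in $\NP/\poly$.
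\end{lemma}

\begin{proof}
A \emph{hint} consists of a message, its reply, and at most $4t$ \emph{helper} strings with their $f$-values. It \emph{covers} $x$ if some tuple with that message has $x$ in one position and helpers in all others. Given a hint covering $x$, we can guess such a tuple, check it, and compute $f(x)$. Every successful guess gives the correct value. We show that every nonempty $Y\subseteq\{0,1\}^\sigma$ has a hint covering a quarter of it. Then $O(\sigma)$ hints cover all strings, and they form the advice.

There are fewer than $2^t$ messages, so some message has a preimage $S_t\subseteq Y^t$ of density greater than $2^{-t}$. Suppose that we have $S_i\subseteq Y^i$ of density greater than $2^{-i}$. For $\bar y\in Y^{i-1}$, let $\alpha(\bar y)$ be the fraction of $x\in Y$ with $(\bar y,x)\in S_i$. If some $\alpha(\bar y)$ exceeds $1/4$, stop. Otherwise let $Y_i$ consist of four independent random elements of $Y$, and put
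\[
S_{i-1}=\{\bar y:(\bar y,x)\in S_i\text{ for some }x\in Y_i\}.
\]
We have $1-(1-\alpha)^4\ge2\alpha$ for $0\le\alpha\le1/4$. So we can fix $Y_i$ such that $S_{i-1}$ has density greater than $2^{-(i-1)}$.

The process stops at the latest when $i=1$, say at $i$ and $\bar y$. For more than a quarter of the $x\in Y$, the tuple $(\bar y,x)$ then extends to a tuple of $S_t$ by elements of $Y_{i+1},\dots,Y_t$. Take these elements and the entries of $\bar y$ as helpers.
\end{proof}

From now on $F(G,k)$ is the number of feedback vertex sets of size $k$. Let $\rho_G(z)\in\Z[z]$ be the probability that deleting each vertex independently with probability $z$ leaves a forest. It is multiplicative over disjoint unions, and isolated vertices do not affect it. From $\rho_G=\sum_jF(G,j)z^j(1-z)^{n-j}$ we get
\begin{equation}\label{e:rho}
F(G,k)=[z^k]\ \rho_G(z)(1-z)^{-(n-k+1)},
\end{equation}
because $[z^{k-j}](1-z)^{k-j-1}=0$ for $j<k$.

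A \emph{gadget} is a planar graph with a root whose deletion leaves a forest. Its \emph{weight} is the above probability, conditioned on the root not being deleted. We show that weights can be prescribed almost freely.

\begin{lemma}\label{l:gadget}
Let $M\ge3$ be odd and let $\ell=\lceil\log M\rceil$. There is an integer $E=O(\ell\log\ell)$, computable in polynomial time, with the following property. Given $D\ge1$ and $P\in\Z_M[z]/(z^{E+D})$ with $P\equiv1\pmod{z^E}$, one can construct in time $(D+\ell)^{O(1)}$ a gadget of weight $z^DT(z)$, where $T\in\Z[z]$ and $T\equiv P\pmod{M,\,z^{E+D}}$.
\end{lemma}

\begin{proof}
Let $q_0=1$, let $q_1,\dots,q_\ell$ be the first $\ell$ primes not dividing $M$, and let $Q=\prod_iq_i\ge M$. These primes are among the first $2\ell$, so $q_\ell=O(\ell\log\ell)$. Let $L$ be least with $2^L>q_\ell$, and put $E=2L(\ell+1)$.

First, every $\beta\in\Z_M$ can be written as $\sum_{i=0}^\ell a_i/q_i$ with integers $0\le a_i<2^L$. To see this, choose $0\le N<Q$ with $N\equiv(\beta-\ell)Q\pmod M$. Chinese remaindering gives the rational identity $N/Q=\sum_{i\ge1}a_i/q_i-w$, with integers $0\le a_i<q_i$ and $0\le w<\ell$. Take $a_0=\ell-w$.

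Next, for every $m\ge E$ and $\alpha\in\Z_M$ we find positive integers $n_1,\dots,n_m\le\ell^{O(1)}$ with
\begin{equation}\label{e:sym}
\Big(\prod_in_i\Big)\sum_i\frac1{n_i}\equiv\alpha\pmod M.
\end{equation}
Take $\beta$ and its representation as above. For $0\le i\le\ell$ and $0\le j<L$, let $y=2^{L-j}q_i$. Use the two numbers $y,4y$ if bit $j$ of $a_i$ is $1$, and $2y,2y$ otherwise. Both pairs have product $4y^2$, and their sums of reciprocals are $1/y+1/(4y)$ and $1/y$. Complete the list with $m-E$ ones. The left side of~\eqref{e:sym} is then $c_1(c_2+2^{-L-2}\beta)$, where $c_1$ is a unit of $\Z_M$ and $c_1,c_2$ do not depend on $\beta$. So we can solve for $\beta$.

Now join the root to a new vertex $u$ by $m$ internally disjoint paths with $n_1,\dots,n_m$ inner vertices. If the root is kept, no cycle survives exactly when $u$ is deleted or at least $m-1$ paths lose an inner vertex. The $i$th path does so with probability $n_iz+O(z^2)$. Hence this gadget has weight $z\Theta(z)$, where
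\[
\Theta(z)\equiv1+\alpha z^{m-2}\pmod{M,\,z^{m-1}}.
\]
Weights multiply when roots are identified. For $j=E,\dots,E+D-1$ in turn, we add such a gadget with $m=j+2$. We choose $\alpha$ so that the coefficient of $z^j$ in the product of the polynomials $\Theta$ agrees with that of $P$. Lower coefficients do not change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fvs}]
Assume that such a compression exists, with $\varepsilon<1$. Let $\Gamma$ be a square grid with $\sigma$ vertices. For $U\subseteq V(\Gamma)$, let $f_U(\lambda)=\sum_S\lambda^{|S|}$, where $S$ ranges over the subsets of $U$ that induce forests.

\textsc{Feedback Vertex Set} is $\NP$-hard on planar graphs of maximum degree four~\cite{Spe}. Such a graph has a planar orthogonal grid drawing of polynomial area, computable in polynomial time~\cite{Val}. Doubling the coordinates gives a subdivision of the graph of the form $\Gamma[U]$. Subdivision preserves the minimum size of a feedback vertex set, and for $\Gamma[U]$ this size is $|U|-\deg f_U$. So it suffices to verify the hypotheses of Lemma~\ref{l:cover} for $U\mapsto f_U$, where $U$ is written as a string of length $\sigma$.

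\emph{Encoding the instances.} Let $d\ge2$ and $t=d^3$. Consider instances $U_{g,a,b}$ for $g,a,b\in[d]$. Let $p_1,\dots,p_d$ be the first $d$ primes greater than $d$. Put $M_b=p_b^\sigma>2^\sigma$ and $M=\prod_bM_b$. Then $M$ is odd and $\log M=O(d\sigma\log d)$. Take $E$ from Lemma~\ref{l:gadget}, and put
\[
e_0=\sigma(E+d),\qquad e=e_0+E,\qquad D=e+2 .
\]
Let $\Gamma^*$ be the disjoint union of $d$ copies of $\Gamma$, with vertices $(g,v)$. The numbers $1,\dots,d$ and their nonzero differences are units modulo $M$. By Chinese remaindering and interpolation, we find polynomials $P_{(g,v)}\in\Z_M[z]$ of degree less than $E+d$ such that $P_{(g,v)}\equiv1\pmod{z^E}$ and, for all $a,b\in[d]$,
\[
P_{(g,v)}(a)\equiv\begin{cases}1&\text{if }v\in U_{g,a,b},\\0&\text{otherwise}\end{cases}\pmod{M_b}.
\]
For $0\le j\le\sigma$, let $W_j(z)=\sum_S\prod_{v\in S}P_v(z)$, where $S$ ranges over the $j$-vertex sets that induce forests in $\Gamma^*$. Its degree is at most $e_0$. Put $w_j=\sum_{a\in[d]}W_j(a)\in\Z_M$, so that $w_0=d$. For each $b$ we have
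\begin{equation}\label{e:sens}
\sum_{j=0}^\sigma w_j\lambda^j\equiv\sum_{a\in[d]}\prod_{g\in[d]}f_{U_{g,a,b}}(\lambda)\pmod{M_b,\,\lambda^{\sigma+1}}.
\end{equation}
Each $f_U$ has constant term $1$, so it is invertible in this ring. It has degree at most $\sigma$ and coefficients less than $M_b$. Hence, given $w_1,\dots,w_\sigma$ and the polynomials of all instances but one, we can compute the remaining polynomial from~\eqref{e:sens} in polynomial time.

\begin{claim}\label{c:query}
For each $j\in[\sigma]$ one can construct, in time $(d\sigma)^{O(1)}$, a list of $O(\sigma^3)$ planar instances with parameters at most $d(\sigma\log d)^{O(1)}$, such that $w_j$ can be computed in polynomial time from their answers.
\end{claim}

\noindent\emph{Proof of claim.}
For $0\le h\le j$, construct $G_h$ from $\Gamma^*$ by attaching at each vertex $v$ the gadget for $P_v$, of weight $z^DT_v$, and $h$ triangles. A rooted triangle has weight $\theta=2z-z^2$. The graph $G_h$ is planar. Conditioning on the set $S$ of surviving vertices of $\Gamma^*$ gives
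\[
\rho_{G_h}=\sum_i\theta^{hi}V_i,\qquad V_i=z^{d\sigma+i(D-1)}(1-z)^i\sum_{\substack{|S|=i\\ \Gamma^*[S]\text{ a forest}}}\ \prod_{v\in S}T_v .
\]

We first isolate $V_j$. Define $c_h\in\Z[z]$ by $\sum_hc_hY^h=\prod_{l=0}^{j-1}(Y-\theta^l)$. These polynomials have degree at most $j^2$. Then
\[
\Phi:=\sum_hc_h\rho_{G_h}=\sum_{i\ge j}V_i\prod_{l=0}^{j-1}(\theta^i-\theta^l).
\]
For $i\ge j$ the lowest term of the last product is $\pm(2z)^{\binom j2}$. Put $\kappa=d\sigma+j(D-1)+\binom j2$. The summands with $i>j$ are divisible by $z^{\kappa+D-1}=z^{\kappa+e+1}$. Since $M$ is odd, it follows that
\begin{equation}\label{e:Phi}
\Phi\equiv z^\kappa u(z)W_j(z)\pmod{M,\,z^{\kappa+e+1}},
\end{equation}
where $u$ is an explicitly known unit of $\Z_M[[z]]$.

We now use one more gadget to turn coefficient extraction into summation over the points $a$. The size bound of Lemma~\ref{l:gadget} does not depend on $P$. So we can fix $N=(d\sigma)^{O(1)}$ greater than the number of vertices of $G_j$ together with any one further gadget from that lemma. Put $u'=u(1-z)^{1-N}$ and
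\[
\Psi=(u'\bmod z^E)+\sum_{i=0}^{e_0}\Big(\sum_{a\in[d]}a^i\Big)z^{e-i}.
\]
As $\deg W_j\le e_0=e-E$, we have $[z^e]\Psi W_j=w_j$. Also $\Psi/u'\equiv1\pmod{z^E}$. Let $G'$ be the gadget for $\Psi/u'$, of weight $z^DT$. Then $\rho_{G'}-z=(1-z)z^DT$. With $k=\kappa+D+e$, equation~\eqref{e:Phi} gives
\[
[z^k]\ (\rho_{G'}-z)\,\Phi\,(1-z)^{-N}\ \equiv\ [z^e]\,Tu'W_j\ \equiv\ w_j\pmod M.
\]

Expand $\Phi$ and the polynomials $c_h$. The left side becomes a known integer combination of $O(\sigma^3)$ numbers $[z^{k'}]\rho_G(1-z)^{-N}$, where $0\le k'\le k$ and $G$ is either $G_h$ or the disjoint union of $G_h$ and $G'$. By~\eqref{e:rho}, each such number equals $F(G,k')$ once $G$ is padded with isolated vertices to $N+k'-1$ vertices. Finally, $k=O(\sigma e)\le d(\sigma\log d)^{O(1)}$. \hfill$\diamond$

\medskip
Let the message be the list of the condensed forms of all $O(\sigma^4)$ instances from Claim~\ref{c:query}. Its length is at most $d^{3-\varepsilon}(\sigma\log d)^{O(1)}$. This is less than $t=d^3$ when $d$ is a sufficiently large polynomial in $\sigma$. Let the reply be the list of the outputs of the extractor. From the tuple and the reply, the lifting algorithm gives the answers to all these instances, and hence $w_1,\dots,w_\sigma$. By~\eqref{e:sens}, Lemma~\ref{l:cover} applies, and $\coNP\subseteq\NP/\poly$.
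\end{proof}

\section{Conclusions}

Under the stated assumptions, the problems of~\cite{KST} need $\Theta(k^3\log n)$ bits as compactors and $k^{3\pm o(1)}$ bits as compressions, in the worst case. A list of non-adaptive queries is itself a compression. So Theorem~\ref{t:fvs} also shows that $O(k^{2-\varepsilon})$ queries cannot suffice in Theorem~\ref{t:lift}(b).

Some questions remain. In Theorem~\ref{t:lift}(a) the extractor may return $n^{O(1)}$ bits, and we do not know whether size $O(k^3\log k)$ is possible when it may return only $k^{O(1)}$ bits. We also do not know whether the exact bound of Theorem~\ref{t:exact} holds for feedback vertex sets in planar graphs. Finally, our decoding time is that of~\cite{KST}, and we do not claim that it is optimal.

\end{document}
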